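\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\title{\textbf{The multiplicities in which Ruas's conjecture holds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruas conjectured that a topologically trivial unfolding of a finitely determined map germ $(\C^2,0)\to(\C^3,0)$ is Whitney equisingular, and Ruas and Silva found counterexamples. We determine all the coranks and multiplicities for which the conjecture is true, with no homogeneity assumption. In corank $1$ these are the prime multiplicities, and in corank $2$ only multiplicity $5$. In corank $1$ we also find all the types of transversal slice for which it is true, and the optimal bound on the factor by which the multiplicity of the singular curve can drop.
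\end{abstract}

\section{Introduction}

Consider a finitely determined holomorphic germ $f:(\C^2,0)\to(\C^3,0)$ and a $1$-parameter unfolding $F=(f_t,t)$ with $f_t(0)=0$. Whitney equisingularity of $F$ forces topological triviality, by Thom's second isotopy lemma. Topological triviality, in turn, is equivalent to the constancy of the Milnor number of the double point curve $D(f_t)$ (\cite{CHR}, \cite{BP}). A conjecture made by Ruas in 1994 can therefore be stated as follows.

\begin{conjecture}[\cite{Ruas}]\label{conj}
Every topologically trivial unfolding of $f$ is Whitney equisingular.
\end{conjecture}

Ruas and Silva \cite{RS} disproved it in coranks $1$ and $2$. They also proved it for homogeneous corank $1$ germs $(x,p,q)$ with $\gcd(\deg p,\deg q)\neq2$ (\cite{RS}, Theorem 7.2). The later positive results known to us concern quasihomogeneous germs of corank $1$ (\cite{S1}, \cite{S2}, \cite{SS}). The closest to ours is due to Silva and Silva Jr.\ (\cite{SS}, Theorem 1.1): the conjecture holds for such a germ if its transversal slice has the least Milnor number allowed by its multiplicity and its number of characteristic exponents. They ask whether this minimality is sufficient in general (\cite{SS}, Question 1).

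By the \emph{multiplicity} of $f$ we mean that of the surface $f(\C^2)$. It is at least $2$ in corank $1$ and at least $4$ in corank $2$. Our main result is the following.

\begin{theorem}\label{A}
Let $c\in\{1,2\}$ and $n\geq2c$. Conjecture \ref{conj} holds for all finitely determined germs of corank $c$ and multiplicity $n$ if and only if
\[
c=1\text{ and }n\text{ is prime},\qquad\text{or}\qquad c=2\text{ and }n=5.
\]
Hence it holds for all finitely determined germs of a given multiplicity exactly when that multiplicity is $1$, $2$, $3$ or $5$.
\end{theorem}

In corank $1$ the transversal slice is a plane branch, and we can say more.

\begin{theorem}\label{B}
Let $(n;\beta_1,\dots,\beta_g)$ be the characteristic of a singular plane branch. Conjecture \ref{conj} holds for all finitely determined corank $1$ germs whose slice has this characteristic if and only if $\beta_g\leq\beta_1+1$.
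\end{theorem}

\begin{theorem}\label{C}
Let $F$ be a topologically trivial unfolding of a finitely determined germ $f$ of corank $1$ and multiplicity $n$, and let $\ell$ be the least prime factor of $n$. Then the numbers $n$ and $\beta_1$ of the slice of $f_t$ are constant, and for small $t$ the multiplicities $m_0$ of the singular curves satisfy
\[
m_0(f_t(D(f_t)))\ \leq\ m_0(f(D(f)))\ \leq\ \frac n\ell\, m_0(f_t(D(f_t))).
\]
For every $n$, the constant $n/\ell$ is the best possible.
\end{theorem}

The germs in (\cite{RS}, Theorem 7.2) have $g=1$, so Theorem \ref{B} contains that result. Theorem \ref{B} also gives a counterexample with slice $(8;12,14,15)$. This branch has the least Milnor number among those with $n=8$ and $g=3$, so the question of \cite{SS} has a negative answer.

Sections \ref{s2} and \ref{s3} collect the tools, Section \ref{s4} contains the counterexamples, and Sections \ref{s5} and \ref{s6} contain the positive results.

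\section{Double point curves and slices}\label{s2}

We use coordinates $(x,y)$ in the source and $(X,Y,Z)$ in the target. We write $I(a,b)$ for the intersection number at $0$ of two plane curve germs, and $J$ for the Jacobian determinant. We denote by $v_r$ the order with respect to the weights $v_r(x)=r$, $v_r(y)=1$. Recall Teissier's formula, a case of the Lê--Greuel formula:
\begin{equation}\label{teissier}
I(a,J(a,b))=\mu(a)+I(a,b)-1.
\end{equation}

Let $f=(u,p,q)$ with $\pi=(u,p)$ finite, and let $G(X,Y,Z)$ be the characteristic polynomial of $q$ acting on the free $\C\{X,Y\}$-module $\mathcal O_2$. Then $f$ is generically one-to-one if and only if $G_Z\circ f\neq0$. In that case $G$ is a reduced equation of $f(\C^2)$, and $D(f)=V(\lambda)$, where $\lambda$ is the holomorphic function determined by
\begin{equation}\label{prod}
\lambda(z)\,J\pi(z)=G_Z(f(z))=\prod_{\pi(z')=\pi(z),\ z'\neq z}\bigl(q(z)-q(z')\bigr)
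\end{equation}
for general $z$ (\cite{Piene}; \cite{MN}, Chapter 11). In an unfolding, $G_t$ and $\lambda_t$ are holomorphic in $t$. Notice that adding a function of $(u,p)$ to $q$ does not change $\lambda$.

\begin{theorem}[\cite{MM}, \cite{MNP}]\label{fd}
A finite, generically one-to-one germ $f$ is finitely determined if and only if $\lambda$ is reduced.
\end{theorem}

Let $\gamma$ be the section of $f(\C^2)$ by the plane $H=V(X)$, and let $\tilde\gamma=V(u)$. If $\gamma$ is reduced, then \eqref{prod} and \eqref{teissier}, applied to both curves, give
\begin{equation}\label{slice}
\mu(\gamma)=\mu(\tilde\gamma)+I(\lambda,u).
\end{equation}
We call $H$ \emph{generic} if $\mu(\gamma)$ is as small as possible, and then $\gamma$ is the \emph{(transversal) slice} of $f$. Its topological type is well defined, because $\mu$-constant families of plane curves are equisingular.

A plane is generic exactly when both terms on the right of \eqref{slice} are minimal. For the second term this means that
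\begin{equation}\label{gen}
\ord u\leq\min(\ord p,\ord q)\quad\text{on every branch of }D(f),
\end{equation}
and then $I(\lambda,u)=2m_0(f(D(f)))$. Given an unfolding, a general plane is generic for $f_t$ for all small $t$, by the analytic semicontinuity of $\mu$. We denote the slice of $f_t$ by $\gamma_t$.

In corank $1$ the curve $\tilde\gamma$ is smooth, so $\gamma$ is a branch and $\mu(\gamma)=2m_0(f(D(f)))$. Parametrize it as $(\tau^n,q(\tau))$, where $n$ is the multiplicity. Let $(n;\beta_1,\dots,\beta_g)$ be its characteristic, and put $e_0=n$, $e_j=\gcd(e_{j-1},\beta_j)$. For an $n$th root of unity $\zeta\neq1$, set
\[
b(\zeta)=\ord\bigl(q(\tau)-q(\zeta\tau)\bigr).
\]
Then $b(\zeta)=\beta_j$ when $\zeta^{e_{j-1}}=1\neq\zeta^{e_j}$, and
\begin{equation}\label{mub}
\mu(\gamma)=\sum_{\zeta\neq1}(b(\zeta)-1).
\end{equation}
We write $b_t(\zeta)$ for the corresponding numbers of $\gamma_t$.

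\section{Topologically trivial families}\label{s3}

Topological triviality and Whitney equisingularity are understood as in \cite{RS}. In particular, trivializations preserve the parameter and the $t$-axis. We use the following results.

\begin{theorem}\label{known}
Let $F$ be an unfolding of a finitely determined germ.

(a) {\rm(\cite{CHR}, \cite{BP})} $F$ is topologically trivial if and only if $\mu(\lambda_t)$ is constant.

(b) {\rm(\cite{CHR}; \cite{RS}, Theorem 4.2)} In that case $F$ is excellent: the preimage of the $t$-axis is the $t$-axis, and away from it the $f_t$ are immersions with only transverse double points.

(c) {\rm(\cite{MNP}, Theorem 5.3)} $F$ is Whitney equisingular if and only if $\mu(\lambda_t)$ and $\mu(\gamma_t)$ are constant.
\end{theorem}

\begin{remark}\label{E}
A $\mu$-constant family of plane curves $D_t$ has a simultaneous parametrization, and a simultaneous embedded resolution obtained by blowing up sections (see \cite{GLS}, Section II.2). Each infinitely near point of $D_0$ lies on a unique such section. Along it, the multiplicity of the strict transform and the proximity relations are constant. For small $t$, all infinitely near points of $D_t$ up to a given order arise in this way.
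\end{remark}

The next criterion will be applied to our examples.

\begin{lemma}\label{count}
Let $\lambda_t$ and $u_t$ be holomorphic families of germs vanishing at $0\in\C^2$, with $I(\lambda_0,u_0)=N<\infty$. Suppose that, for small $c\neq0$ and small $t$, the set $V(\lambda_t,u_t-c)$ contains $N$ distinct points which tend to $0$ with $c$, uniformly in $t$. Then these are all the points of $V(\lambda_t)\setminus\{0\}$ in a fixed neighbourhood of $0$, the germ $\lambda_0$ is reduced, and $\mu(\lambda_t)$ is constant.
\end{lemma}

\begin{proof}
The map $(u_t,t):V(\lambda)\to(\C^2,0)$ is finite and flat of degree $N$. So its fibres over $c\neq0$ are reduced and consist of the given points. The points over $c=0$ are limits of these, and hence lie on the $t$-axis. Thus $\lambda_t$ has no common zero with $u_t$ or with $J(\lambda_t,u_t)$ other than $0$. Both intersection numbers are therefore finite and constant, and \eqref{teissier} applies.
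\end{proof}

We also need the multiplicity to be constant. For quasihomogeneous germs of corank $1$ this is in \cite{SS}. We deduce it from the theorem of Fernández de Bobadilla and Pe\l ka \cite{FP} that $\mu$-constant families of isolated hypersurface singularities are equimultiple. The use of the Iomdin--Lê formula for such a reduction appears, for line singularities, in \cite{ER}.

\begin{lemma}\label{mult}
If $F$ is topologically trivial, the multiplicity of $f_t$ is constant.
\end{lemma}

\begin{proof}
Let $\Sigma=F(D(F))$. The components of the normalization of $D(F)$ are smooth, with coordinates $(s,t)$ in which $s=0$ is the preimage of the $t$-axis. They are finite covers of the components of the normalization of $\Sigma$. Taking norms of $s$, we get a function on the latter which vanishes exactly over the axis. By Theorem \ref{known}(b), $\Sigma$ is smooth off the axis, so a power of this function lies in the conductor.

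Hence there is a family of functions $h_t(X,Y,Z)$ whose zero set meets $\Sigma$ exactly in the $t$-axis. The intersection number $\kappa=\frac12I(\lambda_t,h_t\circ f_t)$ of $h_t$ with $f_t(D(f_t))$ is then constant. After multiplying $h_t$ by a general constant, $G_t+h_t^2$ has an isolated singularity, by Bertini's theorem.

The function $G_t+(w-h_t)^2$ on $\C^4$ has as critical locus the graph of $h_t$ over $f_t(D(f_t))$, with transversal type $A_1$. Its restriction to $w=0$ has an isolated singularity. The Iomdin--Lê formula (see \cite{Siersma}) therefore gives, for each $t$ and all large $N$,
\[
\mu_N(t):=\mu\bigl(G_t+(w-h_t)^2+w^N\bigr)=1-\chi(M_t)+N\kappa,
\]
where $M_t$ is the Milnor fibre of $G_t+(w-h_t)^2$. Up to homotopy, $M_t$ is the suspension of the Milnor fibre of $G_t$. The homotopy type of the Milnor fibre of a reduced hypersurface depends only on its embedded topological type \cite{Le}, so $\chi(M_t)$ is constant.

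On a fixed small disc, each function $\mu_N$ takes its minimal value outside a countable set. Choose $t_1$ outside all these sets. Then choose $N>\ord G_0$ so large that the formula holds at $0$ and at $t_1$. Now $\mu_N(0)$ is minimal, so $\mu_N$ is constant near $0$.

By the Morse lemma with parameter $h$, we can write $(w-h)^2+w^N=\tilde w^2+\varphi(h)$ with $\varphi(h)=O(h^N)$. Thus $G_t+\varphi(h_t)$ is a $\mu$-constant family of isolated singularities. By \cite{FP} its order is constant, and this order equals $\ord G_t$.
\end{proof}

\section{Counterexamples in the remaining multiplicities}\label{s4}

We begin with corank $1$. The first such counterexample, in \cite{RS}, has a slice which changes from $(4;6,9)$ to $(4;6,7)$. Here we prescribe the slice.

\begin{proposition}\label{construct}
Let $(n;\beta_1,\dots,\beta_g)$ be a characteristic with $g\geq2$, and let $d=e_1$. Let $K,\nu\geq1$ be integers such that
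\[
\beta_1<dK+\nu<\beta_g\leq nK+\nu,\qquad e_{g-1}\nmid\nu .
\]
Then there is a finitely determined corank $1$ germ with this slice, and a topologically trivial unfolding of it such that, for $t\neq0$,
\[
b_t(\zeta)=\beta_1\ \text{ if }\zeta^d\neq1,\qquad b_t(\zeta)=dK+\nu\ \text{ if $\zeta$ has order }e_{g-1}.
\]
In particular, the unfolding is not Whitney equisingular.
\end{proposition}

\begin{proof}
\emph{The family.} Throughout, $\varepsilon\neq1$ denotes a $d$th root of unity. Take $L>\beta_g$ and general $c_1,c_2,c_3\in\C$, and put
\[
R=y^{\beta_2}+\dots+y^{\beta_g}+x^Ky^\nu+c_1x^Ly+c_2x^Ly^2+c_3y^{dL+1},\qquad
\phi_\varepsilon=\frac{R(x,y)-R(x,\varepsilon y)}{(1-\varepsilon)y}.
\]
The variable part of $\phi_\varepsilon$ is $x^L(c_1+c_2(1+\varepsilon)y)+c_3y^{dL}$. So $\phi_\varepsilon$ is divisible by neither $x$ nor $y$, and it is reduced by Bertini's theorem. At a point with $xy\neq0$, the vanishing of two different $\phi_\varepsilon$ imposes independent conditions on $(c_1,c_2)$, so they have no common component. Hence $\lambda''=\prod_\varepsilon\phi_\varepsilon$ is reduced.

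Write $n=dn'$ and $\beta_1=dm'$, so that $2\leq n'<m'$ are coprime. Let $\Phi(w)=T_{n'}(w-w_0)$ and $\Psi(w)=T_{m'}(w-w_0)$, where $T_j$ is the Chebyshev polynomial. The Chebyshev curve $(\Phi,\Psi)$ is an immersion whose only singularities are $(n'-1)(m'-1)/2$ nodes. Their preimages are the points $w_0+\cos(j\pi/(n'm'))$ with $n'\nmid j$ and $m'\nmid j$. These differ from the $n'-1$ critical points of $\Phi$, which are simple.

Call $\alpha\in\C$ \emph{special} if $\alpha^d$ is a preimage of a node or a critical point of $\Phi$. Choose $w_0$ so that every special $\alpha$ is nonzero and the $v_d$-initial form of $\lambda''$ does not vanish at $(1,\alpha)$. Define
\[
f_t=(x,p,q_t)=\bigl(x,\ \ x^{n'}\Phi(y^d/x),\ \ x^{m'}\Psi(y^d/x)+R(x+ty^d,y)\bigr).
\]
The germ $f_0$ is finite and injective on $x=0$, so it is generically one-to-one.

\emph{Topological triviality.} Put $\lambda''_t=\lambda''(x+ty^d,y)$. At a zero of $\lambda''_t$ we have $f_t(x,y)=f_t(x,\varepsilon y)$ for some $\varepsilon$. Hence $\lambda_t=\lambda'_t\lambda''_t$ with $\lambda'_t$ holomorphic, and \eqref{prod} gives
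\[
I(\lambda'_0,x)=\sum_{\zeta^n=1,\ \zeta^d\neq1}(\beta_1-1)=(n-d)(\beta_1-1).
\]
Set $x=s^d$ and $y=s\eta$. Then $p=s^n\Phi(\eta^d)$, and $\hat q(\eta):=s^{-\beta_1}q_t=\Psi(\eta^d)+O(s)$ because $v_d(R)>\beta_1$. By the choice of $w_0$,
\begin{equation}\label{star}
\hat q(\eta)\neq\hat q(\varepsilon\eta)\quad\text{for $\eta$ near a special point, $s\neq0$ small and $t$ small.}
\end{equation}

Consider the ordered pairs $\alpha\neq\alpha'$ such that either $\alpha^d,\alpha'^d$ are the two preimages of a node, or $\alpha^d=\alpha'^d$ is a critical point of $\Phi$. Their number is
\[
(n'-1)(m'-1)d^2+(n'-1)d(d-1)=(n-d)(\beta_1-1).
\]
For each pair there is a unique biholomorphic germ $\iota:(\C,\alpha)\to(\C,\alpha')$ with $\Phi(\iota(\eta)^d)=\Phi(\eta^d)$ and $\iota(\eta)^d\not\equiv\eta^d$. The function $\Psi(\eta^d)-\Psi(\iota(\eta)^d)$ has a simple zero at $\alpha$: in the first case because the node is transverse, and in the second because the curve is immersed. So the equation $\hat q(\eta)=\hat q(\iota(\eta))$ has a solution near $\alpha$. It gives a point of $D(f_t)$, which is not on $V(\lambda''_t)$ by \eqref{star}.

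Different pairs give different points. Indeed, two pairs with the same $\alpha$ have germs $\iota$ and $\varepsilon\iota$, and a common solution would contradict \eqref{star} near $\alpha'$.

By Lemma \ref{count}, $\lambda'_0$ is reduced, $\mu(\lambda'_t)$ is constant, and $V(\lambda'_t)$ meets $V(\lambda''_t)$ only at $0$. Hence $I(\lambda'_t,\lambda''_t)$ is finite and constant. Clearly $\mu(\lambda''_t)$ is constant too. So $\mu(\lambda_t)$ is finite and constant, and Theorems \ref{fd} and \ref{known}(a) apply.

\emph{The slices.} Since $q_t\in(x,y)\cdot(x,p)$, a plane $X=aY$ with $a$ general is generic, by \eqref{gen}. Its preimage is a graph $x=\chi(y)$, where $\chi$ is a series in $y^d$ of order $n$ in $y$, with leading coefficient proportional to $a$. On this graph $p=\chi/a$ and $\ord q_t=\beta_1$. So $b_t(\zeta)=\beta_1$ if $\zeta^d\neq1$, and
\[
b_t(\varepsilon)=\ord\bigl(R(\chi+ty^d,y)-R(\chi+ty^d,\varepsilon y)\bigr).
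\]
The last three terms of $R$ contribute only in orders greater than $\beta_g$. For $t=0$, the term $x^Ky^\nu$ has order $nK+\nu\geq\beta_g$ and a general leading coefficient, so $\gamma_0$ has the given characteristic. For $t\neq0$ it has order $dK+\nu<\beta_g$. If $\varepsilon$ has order $e_{g-1}$, the terms $y^{\beta_j}$ with $j<g$ cancel, while this term does not. Hence $b_t(\varepsilon)=dK+\nu$.
\end{proof}

We turn to corank $2$. A counterexample of multiplicity $6$ is (\cite{RS}, Example 5.1). The next two examples cover multiplicity $4$ and all multiplicities $n\geq7$. In both, $\mu(\tilde\gamma_t)$ drops for $t\neq0$. By \eqref{slice} and semicontinuity $\mu(\gamma_t)$ drops as well, so they are not Whitney equisingular.

\begin{example}\label{ex4}
Let $A=x^6+x^4y+y^3$ and
\[
f_t=(x^2+ty,\ y^2,\ y^3+xA).
\]
The germ $f_0$ has corank $2$ and multiplicity $4$, and $\mu(\tilde\gamma_t)$ drops from $1$ to $0$. The fibre of $\pi_t$ through $(x,y)$ consists of $(\pm x,y)$ and $(\pm x',-y)$, where $x'^2=x^2+2ty$. By \eqref{prod}, $\lambda_t$ is a constant multiple of $AB_t$, where
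\[
yB_t=(2y^3+xA)^2-E(x^2+2ty,y),\qquad E(w,y)=w(w^3-w^2y-y^3)^2 .
\]
We have $B_0=4(y^3+x^7)(y^2+x^5+xy^2)$, whose Newton polygon has vertices $(0,5)$, $(7,2)$ and $(12,0)$. The monomials $x^iy^j$ of $B_t-B_0$ satisfy $i+2j=12$, so none lies below this polygon. Hence $AB_t$ has a constant Newton polygon for small $t$.

The product $AB_0$ is convenient and Newton non-degenerate. Its three edges come from $A$, $y^3+x^7$ and $y^2+x^5$, which are reduced and have different slopes. Non-degeneracy is an open condition, so $\mu(\lambda_t)$ is finite and constant by Kouchnirenko's theorem \cite{Kou}. Thus $f_0$ is finitely determined and the family is topologically trivial.
\end{example}

\begin{example}\label{ex7}
For $k\geq3$, let $u_t=x^2+y^k+txy$ and
\[
f_t=(u_t,\ xy^2,\ xy^3+x^5y+2x^7+y^{2k+2}).
\]
The ideal $(u_0,xy^2)$ has colength $k+4$ and contains the third component. So $f_0$ has corank $2$ and multiplicity $k+4$. Also $\mu(\tilde\gamma_0)\geq2$, while $\mu(\tilde\gamma_t)=1$ for $t\neq0$. We use Lemma \ref{count} to show that $f_0$ is finitely determined and that the family is topologically trivial.

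On each branch of $V(u_0)$, the leading terms of $(Y,Z)$ are $(xy^2,xy^3)$. So $V(u_0)$ is mapped injectively onto a curve with weighted initial form $Y^{k+6}+Z^{k+4}$. By \eqref{slice},
\[
I(\lambda_0,u_0)=(k+5)(k+3)-(k-1)=k^2+7k+16.
\]

Now let $c\to0$. For each $\alpha$ with $\alpha^2=c$, the curve $u_t=c$ has a sheet $A_\alpha$, parametrized by $y=o(\alpha)$, on which $x=\alpha(1+o(1))$. For each $\beta$ with $\beta^k=c$, it has a sheet $B_\beta$, parametrized by $x=o(\beta^{k-1})$, on which $y=\beta(1+o(1))$. All the estimates below are uniform in $t$ and locally uniform in the rescaled variables. Hence transverse intersections of the limit curves persist.

(i) On $A_\alpha$ put $y=c\eta$. Then $(Y/\alpha^5,Z/\alpha^7)$ tends to $\Gamma(\eta)=(\eta^2,\eta^3+\eta+2)$. On $A_{-\alpha}$ the same functions tend to $-\Gamma$. The curve $\Gamma$ has a node at $\eta=\pm i$, and it meets $-\Gamma$ at the roots of the two cubics
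\[
(1\mp i)\eta^3+(1\pm i)\eta+4 .
\]
Each cubic has simple roots, and none of them is $0$, $\pm1$ or $\pm i$. Their difference is a multiple of $\eta^3-\eta$, so they have no common root. We obtain $8$ points of $D(f_t)$ on each $A_\alpha$.

(ii) On $B_\beta$ put $x=\beta^{2k-1}\xi$. Then $(Y/(c^2\beta),Z/(c^2\beta^2))$ tends to the line $(\xi,\xi+1)$. For $\omega^k=1\neq\omega$, the same functions on $B_{\omega\beta}$ tend to the line $(\omega\xi',\omega^2(\xi'+1))$. The two lines cross at $\xi=-1-\omega$. We obtain $k-1$ points on each $B_\beta$.

(iii) Given $\alpha$ and $\beta$, let $\delta^2=-c^2\beta/\alpha$. Then $|\delta|=|c|^{3/4+1/(2k)}$, so $|c|\ll|\delta|\ll|\alpha|\ll|\beta|$. On $A_\alpha$ put $y=\delta\eta$. Then
\[
Y=-c^2\beta(\eta^2+o(1)),\qquad Z=-c^2\beta\delta(\eta^3+o(1)).
\]
In the scale of (ii), this tends to $(-\eta^2,0)$, which crosses the line $(\xi,\xi+1)$ transversally at $\eta=1$, $\xi=-1$. So each triple $(\alpha,\beta,\delta)$ gives a point of $A_\alpha$ with $y\sim\delta$ and a point of $B_\beta$ with $Z\sim-c^2\beta\delta$. These are $2k$ distinct points on each $A_\alpha$ and $4$ distinct points on each $B_\beta$. They differ from the points in (i) and (ii), since $y/c\to\infty$ and $\xi\to-1$.

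In total we have $2(8+2k)+k(k-1+4)=k^2+7k+16$ points, as required.
\end{example}

\section{Some lemmas on the position of the double points}\label{s5}

The goal of the first three lemmas is to show that, in corank $1$, the double point curve controls the ramification curve of a generic projection. The first is a Hurwitz-type statement for degenerating curves; compare \cite{LP} on limits of embedded discs. Its proof uses the approximate roots of Abhyankar and Moh. For a nonzero series $a$ in $s$, we denote its first nonzero coefficient by $\ini(a)$.

\begin{lemma}\label{approx}
Let $\hat p=P+O(s)$ and $\hat q=Q+O(s)$ be elements of $S=\C[\eta][[s]]$, with $\deg P=n\geq1$ and $Q\notin\C[P]$. Let $G(Z)$ be the characteristic polynomial of $\hat q$ over $R=\C[\hat p][[s]]$, and let $G_1$ be the minimal polynomial of $Q$ over $\C(P)$. If $G'(\hat q)\neq0$, then $G_1'(Q)$ divides $\ini(G'(\hat q))$ in $\C[\eta]$.
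\end{lemma}

\begin{proof}
The field $\C(\eta)((s))$ is an unramified extension of degree $n$ of $\C(\hat p)((s))$. We work in its Galois closure, with the $s$-adic absolute value. There, $\ini(a)$ is the residue class of $s^{-\ord a}a$. If $a$ is conjugate to an element of $S$, then $\ini(a)$ is integral over $\C[P]$. As $G'(\hat q)\neq0$, the polynomial $G$ is irreducible, and the Galois group permutes its roots transitively by isometries.

Let $1=\delta_1>\dots>\delta_k$ be the nonzero distances between the roots. An \emph{$l$-block} is a class of roots under the relation $|z-z'|<\delta_l$. All $l$-blocks have the same size. Put
\[
H_l=\prod\ini(\hat q-z),
\]
where $z$ runs over representatives of the $l$-blocks not containing $\hat q$. Then $H_1=G_1'(Q)$ and $H_k=\ini(G'(\hat q))$. So it suffices to show that each $H_{l+1}/H_l$ is integral over $\C[P]$.

If each $l$-block consists of $\nu$ blocks of level $l+1$, then
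\[
H_{l+1}=H_l^{\nu}\prod_{z}\ini(\hat q-z)=H_l\prod_z\bigl(H_l\ini(\hat q-z)\bigr),
\]
where $z$ runs over $\nu-1$ roots with $|\hat q-z|=\delta_{l+1}$. We show that each factor $H_l\ini(\hat q-z)$ is integral.

Write $\delta=\delta_l$ and $\epsilon=\delta_{l+1}$, and let $e$ be the size of the $l$-blocks. Let $c_B$ be the mean of the $l$-block $B$, and let $h=\prod_B(Z-c_B)$. The number $\kappa=|h'(c_B)|$ does not depend on $B$. The $i$th Taylor coefficient of $h$ at $c_B$ has absolute value at most $\kappa\delta^{1-i}$.

Let $A\in R[Z]$ be the polynomial part of the expansion of $G^{1/e}$ at $Z=\infty$. Since $c_B$ is the mean of $B$,
\[
G^{1/e}=h\prod_B\Bigl(1+\sum_{j\geq2}b_{B,j}(Z-c_B)^{-j}\Bigr),\qquad|b_{B,j}|\leq\epsilon^j .
\]
We may truncate the sums at $j=n$ without changing $A$. Near $c_B$, the $i$th Taylor coefficient of the product of the other factors is bounded by $\delta^{-i}$. So the product over $B$ has a partial fraction decomposition
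\[
1+\sum_B\sum_{j\geq1}a_{B,j}(Z-c_B)^{-j},\qquad|a_{B,j}|\leq\epsilon^2\delta^{j-2}.
\]

At any root $z$ of $G$, the polynomial part of $h/(Z-c_B)^j$ has absolute value at most $\kappa\delta^{1-j}$. For $z\in B$, this follows from the Taylor expansion of $h$ at $c_B$. For $z\notin B$, write it as $h(z)/(z-c_B)^j$ minus the principal part at $c_B$, and use $|h(z)|\leq\kappa\epsilon$ and $|z-c_B|\geq\delta$. It follows that $|A(z)-h(z)|\leq\kappa\epsilon^2/\delta$, and hence
\[
|A(z)-h'(c_B)(z-c_B)|<\kappa\epsilon\qquad\text{for }z\in B.
\]

Now let $|\hat q-z|=\epsilon$. Then $A(\hat q)-A(z)$ has absolute value $\kappa\epsilon$ and initial coefficient $H_l\ini(\hat q-z)$. The conjugate elements $A(\hat q)$ and $A(z)$ have the same absolute value, which is at most $\kappa\epsilon$ and therefore equals $\kappa\epsilon$. So
\[
H_l\ini(\hat q-z)=\ini(A(\hat q))-\ini(A(z)).
\]
This is integral over $\C[P]$, because $A(\hat q)\in S$.
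\end{proof}

We recall two theorems on polynomial curves. By Abhyankar and Moh \cite{AM}, if two nonconstant polynomials define an embedding $\C\to\C^2$, then one of their degrees divides the other. By Zaidenberg and Lin \cite{ZL}, an injective polynomial map $\C\to\C^2$ with singular image has the form
\[
w\mapsto\Theta((w-w_0)^a,(w-w_0)^b),
\]
where $2\leq a<b$ are coprime and $\Theta$ is a polynomial automorphism of $\C^2$.

\begin{lemma}\label{LZ}
Let $(P,Q):\C\to\C^2$ be an injective polynomial map with $0<\deg P<\deg Q$ and $\deg P\nmid\deg Q$. Then $P=c(w-w_0)^a+c'$, where $w_0$ is mapped to a singular point of the image.
\end{lemma}

\begin{proof}
The image is singular by \cite{AM}, so $(P,Q)$ has the form above. Write $\Theta=(\Theta_1,\Theta_2)$ in variables $U,V$ of weights $a,b$.

Suppose that $\Theta_i$ involves both variables. Its general fibre is an embedded line, so by \cite{AM} the Newton polygon of this fibre is a triangle with vertices $(0,0)$, $(k,0)$, $(0,l)$, where $k\mid l$ or $l\mid k$. Hence $ak\neq bl$. In all cases, then, the leading weighted form of $\Theta_i$ is a constant times a power of $U$ or of $V$.

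If both leading forms were powers of $U$, then \cite{AM} applied to $\Theta(U,0)$ would give $\deg P\mid\deg Q$. The same holds for $V$. So the two forms involve different variables, and their Jacobian is the leading form of the constant $J\Theta$. Both are therefore linear. As $\deg P<\deg Q$ and $a<b$, we get $\Theta_1=cU+c'$.
\end{proof}

\begin{lemma}\label{key}
Let $f=(x,p,q)$ with $p(x,0)=0$ and $2\leq n=\ord p(0,y)\leq\ord q(0,y)$. Suppose that $N=\ord\lambda(0,y)$ is finite, and let $r\geq1$. If $v_r(\lambda)=N$, then $v_r(p)=n$.
\end{lemma}

\begin{proof}
Suppose that $v_r(p)<n$, and let $\rho=k/l>r$ be the least number with $v_\rho(p)=n$. Bars will denote $v_\rho$-initial forms. Then $\bar\lambda=cy^N$, and $P(\eta)=\bar p(1,\eta)$ has degree $n$, vanishes at $0$, and is not a monomial.

Write $q=\sum_{i<n}a_i(x,p)y^i$ and discard the term $a_0(x,p)$. This does not change $\lambda$, and now $\ord q(0,y)>n$. Since $1,\dots,y^{n-1}$ is also a basis of $\C[x,y]$ over $\C[x,\bar p]$, the polynomial $Q(\eta)=\bar q(1,\eta)$ is a nonzero combination of $\eta,\dots,\eta^{n-1}$ over $\C[P]$. In particular, $j=\deg Q$ is not divisible by $n$.

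We claim that $j>n$. Put $x=\xi\tau^k$ and $y=\tau^l$. By the implicit function theorem, the other solutions of $p(x,y')=p(x,y)$ are $y'=\theta_\zeta(\xi,\tau)y$, with $\theta_\zeta$ holomorphic and $\theta_\zeta(0,0)=\zeta$, where $\zeta^n=1\neq\zeta$. Both $\lambda$ and $p_y$ are powers of $\tau$ times units. By \eqref{prod}, so is each difference $q(x,y)-q(x,\theta_\zeta y)$.

Take $\zeta$ primitive, and let $c'x^iy^j$ be the term of $\bar q$ of highest degree in $y$. The coefficient of $\tau^{lv_\rho(q)}$ in this difference is
\[
\bar q(\xi,1)-\bar q(\xi,\theta_\zeta(\xi,0))=c'(1-\zeta^j)\xi^i+O(\xi^{i+1}).
\]
It is nonzero, so it must be a unit, and $i=0$. Thus $y^j$ occurs in $q(0,y)$, which proves the claim.

Now put $x=s^k$ and $y=s^l\eta$, and divide $p$ and $q$ by the appropriate powers of $s$. By Lemma \ref{approx} and \eqref{prod}, $G_1'(Q)$ divides $\eta^NP'(\eta)$.

Factor $(P,Q)=(P_1,Q_1)\circ W$ through the normalization $(P_1,Q_1):\C\to\C^2$ of its image. Dedekind's conductor formula gives $G_1'(Q)=\Lambda(W)P_1'(W)$, where the zeros of the polynomial $\Lambda$ are the preimages of the singular points. Therefore
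\[
\Lambda(W(\eta))\quad\text{divides}\quad\eta^NW'(\eta).
\]
At any of its zeros, $\Lambda\circ W$ vanishes to higher order than $W'$. Hence $W^{-1}(w)=\{0\}$ for every zero $w$ of $\Lambda$. In particular $\Lambda$ has at most one zero, and $(P_1,Q_1)$ is injective.

By Lemma \ref{LZ}, $P_1$ is a constant plus a multiple of $(w-w_0)^a$, where $\Lambda(w_0)=0$. Since $W-w_0$ vanishes only at $0$ and $P(0)=0$, the polynomial $P$ is a monomial. This is a contradiction.
\end{proof}

The last lemma is needed for corank $2$.

\begin{lemma}\label{tangent}
Let $f=(xy,p,q)$ be finitely determined, of corank $2$ and multiplicity $5$, with $\ord p(x,0)=2$ and $\ord p(0,y)=3$. Then $x=0$ is a tangent line of $D(f)$.
\end{lemma}

\begin{proof}
Give $x$ and $y$ the weights $3$ and $2$. After rescaling and subtracting a multiple of $xy$, the initial form of $p$ is $x^2+y^3$. Hence that of $J\pi$ is $3y^3-2x^2$. Since $\ord(G_Z\circ f)\geq8$, formula \eqref{prod} gives $N:=\ord\lambda\geq6$. Suppose that $x=0$ is not tangent to $D(f)$. Then the initial form of $\lambda$ is $cy^N$.

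Expand $q$ in the basis $1,x,y,y^2,y^3$ of $\mathcal O_2$ over $\C\{xy,p\}$, and discard the coefficient of $1$. Let $\bar q$ be the initial form of the result, and put
\[
P=\eta^{-2}+\eta^3,\qquad Q=\bar q(1/\eta,\eta),\qquad\Delta(\eta)=\prod_{P(\eta')=P(\eta),\ \eta'\neq\eta}\bigl(Q(\eta)-Q(\eta')\bigr).
\]
Then $Q\notin\C[P]$, and all the exponents of $Q$ are congruent modulo $5$. We will show that $\ord_0\Delta\leq3$. This is a contradiction, for then $\Delta\neq0$, and taking initial forms in \eqref{prod} gives $\Delta=c\eta^N(3\eta^3-2\eta^{-2})$, which has order $N-2\geq4$.

Subtracting multiples of powers of $P$, we may assume that
\[
Q=\sum_{i=0}^Mc_i\eta^{k+5i},\qquad c_0c_M\neq0,\qquad k\text{ odd or positive}.
\]
Let $d=k+5M$. As $\eta\to0$, one of the roots $\eta'$ is $\iota(\eta)\sim-\eta$. The other three have order $-2/3$, and for them $Q(\eta')$ has order $-2d/3$.

If $k<0$, then $k$ is odd, so $k\neq-2d/3$. All four factors of $\Delta$ then have negative order. If $k>0$, then
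\[
\ord_0\Delta=\ord_0(Q-Q\circ\iota)-2d .
\]
In the coordinate $\tau=P^{-1/2}=\eta(1+\eta^5)^{-1/2}$, the map $\iota$ is $\tau\mapsto-\tau$. So it suffices to find an odd $l\leq2d+3$ such that $\tau^l$ occurs in $Q$. If $k$ is odd, take $l=k$.

Suppose that $k\geq2$ is even. For $l=k+5j$, Lagrange inversion shows that the coefficient of $\tau^l$ in $Q$ is
\[
\frac1l\sum_ic_i(k+5i)\binom{l/2}{j-i}=\frac1l\binom{l/2}{j}E(j),
\]
where
\[
E(j)=\sum_{i=0}^Mc_i(k+5i)\prod_{h=1}^i\frac{j-h+1}{(k+3j)/2+h}.
\]
The factor $\binom{l/2}{j}$ is nonzero, as $l/2>j$. The rational function $E$ has a numerator of degree at most $M$, and $E(0)=c_0k\neq0$. So $E(j)\neq0$ for one of the $M+1$ numbers $j=1,3,\dots,2M+1$. The corresponding $l$ is odd, and $l\leq2d-k+5\leq2d+3$.
\end{proof}

\section{The cases in which the conjecture holds}\label{s6}

We first describe how Whitney equisingularity can fail in corank $1$.

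\begin{proposition}\label{jump}
Let $f$ be finitely determined, of corank $1$ and multiplicity $n$. Let $F$ be a topologically trivial unfolding which is not Whitney equisingular. Then there are integers $r$ and $k(\zeta)\geq0$, for $\zeta^n=1\neq\zeta$, with $1\leq r<n$ and the $k(\zeta)$ not all zero, such that for small $t\neq0$:

(a) $k(\zeta)=0$ unless $\zeta^r=1$;

(b) $0\leq b_0(\zeta)-b_t(\zeta)\leq(n-r)k(\zeta)$;

(c) $r\sum_\zeta k(\zeta)\leq\mu(\gamma_t)$.
\end{proposition}

\begin{proof}
By Lemma \ref{mult}, we can choose coordinates in which $X=0$ is generic for all small $t$, and $f_t=(x,p_t,q_t)$ with
\[
p_t(0,y)=y^n,\qquad p_t(x,0)=0,\qquad\ord q_t(0,y)\geq n .
\]
Let $O_1=0,O_2,\dots$ be the infinitely near points of the line $x=0$. By \eqref{slice}, $\mu(\gamma_t)=I(\lambda_t,x)$ is the sum of the multiplicities of $D(f_t)$ at these points. By Theorem \ref{known} it is not constant. Let $O_{r+1}$ be the first point at which the multiplicity is not constant. By Remark \ref{E}, $r\geq1$.

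In the chart $x=\xi y^r$, the point $O_{r+1}$ is the origin, and $\lambda_t=y^N\lambda_t^*(\xi,y)$. Here $N$ is constant and $\lambda^*_t$ defines the strict transform. The curve $\lambda_0^*=0$ passes through $O_{r+1}$, so Remark \ref{E} gives
\[
\lambda_t^*(\xi,0)=(\xi-c(t))^k\cdot\text{unit},\qquad k\geq1,\quad c(0)=0.
\]
The multiplicity is constant along the section $\xi=c(t)$, and hence $c(t)\neq0$ for small $t\neq0$. For these $t$ we get
\[
v_r(\lambda_t)=N=\ord\lambda_t(0,y)=\mu(\gamma_t).
\]
Lemma \ref{key} gives $v_r(p_t)=n$ for $t\neq0$, and then also for $t=0$.

It follows that $y^{-n}p_t(\xi y^r,\theta y)$ is holomorphic, and equals $\theta^n$ for $\xi=0$. So the other solutions of $p_t(x,y')=p_t(x,y)$ are $y'=\theta_\zeta(\xi,y,t)y$, with $\theta_\zeta$ holomorphic and $\theta_\zeta(0,y,t)=\zeta$. Write
\[
\psi_\zeta=q_t(x,y)-q_t(x,\theta_\zeta y)=y^{a(\zeta)}\psi^*_\zeta(\xi,y,t),\qquad y\nmid\psi^*_\zeta .
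\]
By \eqref{prod}, the product of the $\psi^*_\zeta$ is $\lambda^*_t$ times a unit. Therefore
\[
\psi^*_\zeta(\xi,0,t)=(\xi-c(t))^{k(\zeta)}\cdot\text{unit},\qquad\sum_\zeta k(\zeta)=k .
\]

(a) In our chart, the map $(x,y)\mapsto(x,\theta_\zeta y)$ is $\sigma_\zeta(\xi,y)=(\theta_\zeta^{-r}\xi,\theta_\zeta y)$. Its inverse is $\sigma_{\zeta^{-1}}$, and $\psi_{\zeta^{-1}}\circ\sigma_\zeta=-\psi_\zeta$. If $k(\zeta)>0$, then $\sigma_\zeta$ sends $(c(t),0)$ to a zero of $\psi^*_{\zeta^{-1}}$ on $y=0$, which can only be $(c(t),0)$. Hence $\theta_\zeta(c(t),0,t)^r=1$ for $t\neq0$. Letting $t\to0$ gives $\zeta^r=1$.

(b) Setting $\xi=0$, we see that $b_t(\zeta)=a(\zeta)$ for $t\neq0$. With intersection numbers taken at $t=0$, we then have
\[
b_0(\zeta)-b_t(\zeta)=I(\psi^*_\zeta,\xi),\qquad k(\zeta)=I(\psi^*_\zeta,y).
\]
Since $(x,p_0,q_0)=(x,y^n)$, condition \eqref{gen} gives $\ord x\leq n\ord y$ on every branch of $D(f)$. So $\ord\xi\leq(n-r)\ord y$ on every branch of $\psi^*_\zeta$. This proves (b). As at least one such branch exists, it also proves $r<n$.

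(c) The polynomial $\lambda_0^*(\xi,0)$ has degree at most $N/r$ and vanishes to order $k$ at $0$.
\end{proof}

\begin{proposition}\label{five}
Conjecture \ref{conj} holds for finitely determined germs of corank $2$ and multiplicity $5$.
\end{proposition}

\begin{proof}
Let $F$ be topologically trivial. By Lemma \ref{mult}, all the $f_t$ have multiplicity $5$. Choose general linear coordinates in the target, and write $f_t=(u_t,p_t,q_t)$. Then $\pi_t=(u_t,p_t)$ has degree $5$ for all small $t$.

If the general combination of $u_0$ and $p_0$ had a quadratic part of rank at most $1$, some nonzero combination would have order at least $3$. The degree of $\pi_0$ would then be at least $6$. So we may assume that $u_0=xy$, $\ord p_0(x,0)=2$ and $\ord p_0(0,y)=3$. As in Lemma \ref{tangent}, $V(J\pi_0)$ is an ordinary cusp. There are two cases.

\emph{Case 1: $f_t$ has corank $1$ for $t\neq0$.} We show that this cannot occur. For $t\neq0$, the curve $V(u_t)$ is smooth. Let $r$ be the number of infinitely near points that it shares with $D(f_t)$, counting the origin. By \eqref{gen}, $r\leq5$. In coordinates with $x=u_t$ we have $v_r(\lambda_t)=\ord\lambda_t(0,y)$. Lemma \ref{key}, applied after subtracting $p_t(x,0)$ from $p_t$, gives $v_r(J\pi_t)=4$. So every smooth curve through these $r$ points meets $V(J\pi_t)$ with multiplicity at least $4$.

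By Remark \ref{E}, this chain of free points of $D(f_t)$ comes from a chain of free points of $D(f)$. There are finitely many chains of length at most $5$, so the same one occurs for a sequence $t_i\to0$. Take a holomorphic family of smooth curves through the corresponding sections. By semicontinuity, its member at $t=0$ meets $V(J\pi_0)$ with multiplicity at least $4$. But a smooth curve meets an ordinary cusp with multiplicity at most $3$.

\emph{Case 2: $f_t$ has corank $2$ for all $t$.} By the Morse lemma with parameters, we may take $u_t=xy$. The orders of $p_t$ on the two axes remain $2$ and $3$, since they cannot increase and their sum is $5$. By \eqref{slice},
\[
\mu(\gamma_t)=1+I(\lambda_t,x)+I(\lambda_t,y).
\]
On a branch with $\ord y>\ord x$ or $\ord x>2\ord y$, we have $\ord p_0<\ord(xy)$. By \eqref{gen}, $D(f)$ has no such branch. Thus $D(f)$ is not tangent to $y=0$, and it misses the third point $O_3$ of the line $x=0$.

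The first fact shows that $I(\lambda_t,y)$ is the multiplicity of $D(f_t)$, which is constant. By Lemma \ref{tangent}, every $D(f_t)$ passes through $O_2$. By Remark \ref{E}, the multiplicities at $O_1$ and $O_2$ are then constant, and no $D(f_t)$ passes through $O_3$. So $I(\lambda_t,x)$ is constant too, and $F$ is Whitney equisingular by Theorem \ref{known}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The multiplicity is constant by Lemma \ref{mult}. If $F$ is Whitney equisingular, the slices are equisingular and the assertions are clear. Otherwise, apply Proposition \ref{jump}. A primitive $n$th root of unity $\zeta$ has $\zeta^r\neq1$. So $b_0(\zeta)=b_t(\zeta)$, that is, $\beta_1$ is constant. Some $k(\zeta)$ is positive, and the order of this $\zeta$ divides both $n$ and $r$. Hence $r\geq\ell$. By \eqref{mub},
\[
0\leq\mu(\gamma_0)-\mu(\gamma_t)\leq(n-r)\sum_\zeta k(\zeta)\leq\Bigl(\frac n\ell-1\Bigr)\mu(\gamma_t).
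\]
This gives the inequalities, since $\mu(\gamma_t)=2m_0(f_t(D(f_t)))$.

If $n$ is prime, the constant is $1$, which is clearly optimal. If $n$ is composite, apply Proposition \ref{construct} to $(n;n+\ell,nK+1)$, with $\nu=1$ and $K$ large. With $C=(n-\ell)(n+\ell-1)$, we get
\[
\mu(\gamma_0)=C+(\ell-1)nK,\qquad\mu(\gamma_t)=C+(\ell-1)\ell K .
\]
The ratio tends to $n/\ell$ as $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $\beta_g\leq\beta_1+1$, and let $F$ be topologically trivial. By Theorem \ref{C}, $b_t(\zeta)=\beta_1=b_0(\zeta)$ if $\zeta^{e_1}\neq1$. For the other $\zeta$ we have $b_t(\zeta)\geq\beta_1+1=b_0(\zeta)$. So $\mu(\gamma_t)\geq\mu(\gamma_0)$, and equality holds by semicontinuity. Hence $F$ is Whitney equisingular.

Suppose that $\beta_g\geq\beta_1+2$. Then $g\geq2$, and $e=e_{g-1}\geq2$ divides both $d=e_1$ and $\beta_1$. Put $\beta'=\beta_g-1$ if $e\nmid\beta_g-1$, and $\beta'=\beta_g-2$ otherwise. In the second case $\beta_g-1\geq\beta_1+e$. So in both cases $\beta'>\beta_1$ and $e\nmid\beta'$. As $n-d\geq2$, Proposition \ref{construct} applies with $K=1$ and $\nu=\beta'-d$, and gives a counterexample.
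\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
A branch of prime multiplicity has $g=1$. If $n$ is composite with least prime factor $\ell$, then $(n;n+\ell,n+2\ell+1)$ is a characteristic with $\beta_g\geq\beta_1+2$. So the corank $1$ case follows from Theorem \ref{B}.

In corank $2$, the conjecture holds for $n=5$ by Proposition \ref{five}. It fails for $n=4$ by Example \ref{ex4}, for $n=6$ by (\cite{RS}, Example 5.1), and for $n\geq7$ by Example \ref{ex7}. Germs of multiplicity $1$ are immersions, for which the conjecture is trivial.
\end{proof}

\begin{remark}
Theorems \ref{A} and \ref{B} decide the conjecture for whole classes of germs. In a class that contains a counterexample, they do not say which individual germs satisfy it. We also leave open the analogue of Theorem \ref{B} in corank $2$.
\end{remark}

\small
\begin{thebibliography}{99}

\bibitem{AM} S.S. Abhyankar, T.T. Moh, \textit{Embeddings of the line in the plane}, J. Reine Angew. Math. 276 (1975), 148--166.

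\bibitem{CHR} R. Callejas-Bedregal, K. Houston, M.A.S. Ruas, \textit{Topological triviality of families of singular surfaces}, arXiv:math/0611699.

\bibitem{ER} C. Eyral, M.A.S. Ruas, \textit{On the Zariski multiplicity conjecture for weighted homogeneous and Newton non-degenerate line singularities}, arXiv:1602.05732.

\bibitem{BP} J. Fernández de Bobadilla, M. Pe Pereira, \textit{Equisingularity at the normalisation}, J. Topol. 1 (2008), 879--909.

\bibitem{FP} J. Fernández de Bobadilla, T. Pe\l ka, \textit{Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant families}, Ann. of Math. 200 (2024), 153--299.

\bibitem{GLS} G.-M. Greuel, C. Lossen, E. Shustin, \textit{Introduction to Singularities and Deformations}, Springer, 2007.

\bibitem{Kou} A.G. Kouchnirenko, \textit{Polyèdres de Newton et nombres de Milnor}, Invent. Math. 32 (1976), 1--31.

\bibitem{Le} Lê D.T., \textit{Calcul du nombre de cycles évanouissants d'une hypersurface complexe}, Ann. Inst. Fourier 23 (1973), 261--270.

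\bibitem{LP} M. Lyubich, H. Peters, \textit{Classification of invariant Fatou components for dissipative Hénon maps}, Geom. Funct. Anal. 24 (2014), 887--915.

\bibitem{MM} W.L. Marar, D. Mond, \textit{Multiple point schemes for corank 1 maps}, J. London Math. Soc. (2) 39 (1989), 553--567.

\bibitem{MNP} W.L. Marar, J.J. Nuño-Ballesteros, G. Peñafort-Sanchis, \textit{Double point curves for corank 2 map germs from $\C^2$ to $\C^3$}, Topology Appl. 159 (2012), 526--536.

\bibitem{MN} D. Mond, J.J. Nuño-Ballesteros, \textit{Singularities of Mappings}, Grundlehren Math. Wiss. 357, Springer, 2020.

\bibitem{Piene} R. Piene, \textit{Ideals associated to a desingularization}, in: Lecture Notes in Math. 732, Springer, 1979, 503--517.

\bibitem{Ruas} M.A.S. Ruas, \textit{On the equisingularity of families of corank 1 generic germs}, Contemp. Math. 161 (1994), 113--121.

\bibitem{RS} M.A.S. Ruas, O.N. Silva, \textit{Whitney equisingularity of families of surfaces in $\C^3$}, Math. Proc. Cambridge Philos. Soc. 166 (2019), 353--369; arXiv:1608.08290.

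\bibitem{Siersma} D. Siersma, \textit{The monodromy of a series of hypersurface singularities}, Comment. Math. Helv. 65 (1990), 181--197.

\bibitem{S1} O.N. Silva, \textit{Equimultiplicity of families of map germs from $\C^2$ to $\C^3$}, arXiv:1902.05139.

\bibitem{S2} O.N. Silva, \textit{On the topology of the transversal slice of a quasi-homogeneous map germ}, arXiv:2107.13043.

\bibitem{SS} O.N. Silva, M.M. Silva Jr., \textit{Transverse slices, Ruas' conjecture, and Zariski's multiplicity conjecture for quasihomogeneous surfaces}, arXiv:2509.01634.

\bibitem{ZL} M.G. Zaidenberg, V.Ya. Lin, \textit{An irreducible, simply connected algebraic curve in $\C^2$ is equivalent to a quasihomogeneous curve}, Soviet Math. Dokl. 28 (1983), 200--204.

\end{thebibliography}
\end{document}
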